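\documentclass{amsart}
\usepackage{amsfonts,amsthm,amsmath,amssymb}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[a4paper]{geometry}
\numberwithin{equation}{subsection}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}

\title{On the intrinsic characterization of cyclotomic numerical semigroups and their size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The aim of this note is to recognize, from the additive structure of a numerical semigroup, whether all the zeros of its Hilbert series are roots of unity. This problem was posed by Ciolan, Garc\'ia-S\'anchez and Moree. We prove that these `cyclotomic' semigroups are exactly those whose Ap\'ery functions are linearly dependent, and also exactly those which attain a certain upper bound for the Frobenius number. Next, we show that a cyclotomic semigroup of multiplicity $m$ has at most $1+4\log^2m$ minimal generators. Hence at most $\exp(O(\log^3X))$ of them have Frobenius number $\leq X$. Finally, we prove that a cyclotomic semigroup of `deficiency' at most two is a complete intersection. The conjecture that this holds for every cyclotomic semigroup remains open.
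\end{abstract}

\maketitle

\section{Introduction}

This note compares two kinds of information carried by a numerical semigroup: the position of the zeros of its Hilbert series, and the way in which its elements add up.

The semigroup is called cyclotomic if all these zeros are roots of unity. The notion was introduced in \cite{CGM}, together with the problem of finding an intrinsic characterization, one which refers neither to the semigroup polynomial nor to its roots. The same article conjectures that the cyclotomic semigroups are the complete intersections.

Our first result is an unconditional solution of the characterization problem. Every nonzero element $n$ of the semigroup determines a periodic subadditive function $w_n$, which assigns to an integer the least element of the semigroup congruent to it modulo $n$. We prove that the semigroup is cyclotomic if and only if these functions are linearly dependent. The dependence is then unique up to a scalar, and it determines both the Hilbert series and the Frobenius number. We also give a second characterization: the cyclotomic semigroups are the extremal ones for a family of bounds in the Frobenius problem (Theorem \ref{thm:char}).

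Then we turn to the size of these semigroups. A complete intersection of multiplicity $m$ has at most $1+\log_2m$ minimal generators, while a symmetric semigroup might have $m-1$. We prove the bound $1+4\log^2m$ for every cyclotomic semigroup. Thus the prediction of the conjecture about the embedding dimension is correct up to a square. Consequently, the number of cyclotomic semigroups with bounded Frobenius number grows only quasi-polynomially (Corollaries \ref{cor:edim} and \ref{cor:count}).

We do not prove the complete intersection conjecture itself. We attach to a cyclotomic semigroup a positive integer, its deficiency, which is one for complete intersections, and we prove the conjecture whenever the deficiency is at most two (Theorem \ref{thm:def}). There is no restriction here on the number of generators. The tools are a duality for the coefficients of certain rational functions, the positivity of a trigonometric kernel, and Hall's marriage theorem.

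\section{Cyclotomic semigroups and complete intersections}

\subsection{}
Let $S\subset\N=\{0,1,2,\ldots\}$ be a numerical semigroup, with Frobenius number $f_S=\max(\Z\setminus S)$, multiplicity $m$ and embedding dimension $e$. Set
$$H_S(x)=\sum_{s\in S}x^s,\qquad P_S(x)=(1-x)H_S(x).$$
Then $P_S$ is a monic polynomial of degree $f_S+1$ with $P_S(1)=1$. By definition, $S$ is {\em cyclotomic} if $P_S$ is a product of cyclotomic polynomials, and it is a {\em complete intersection} if the graded ring $\C[S]$ is one. One has
$$\mbox{complete intersection}\ \Rightarrow\ \mbox{cyclotomic}\ \Rightarrow\ \mbox{symmetric}.$$
The converse of the first implication is \cite[Conjecture 1]{CGM}; see also \cite[\S 7]{MS} and \cite[Conjecture 6.1]{St26}. Its analogue for general graded domains is false \cite[Example 3.9]{St78}.

For $e\leq3$ the three classes agree by a theorem of Herzog \cite{He}. The case $e=4$ of the conjecture was proved recently by Xing \cite{X} and by Niederdrenk \cite{Ni}. It is also known when $P_S$ has at most two irreducible factors \cite{BHM}, and under certain restrictions on the Betti elements \cite{CGHM}. Particular families of symmetric non-cyclotomic semigroups with arbitrarily large $e$ are treated in \cite{SS,Z}. We know of no earlier bound on $e$, valid for all cyclotomic semigroups, of smaller order than $m$.

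\section{Exponents, Ap\'ery functions and regular pairs}

\subsection{Notations and preliminaries}
We write $S^*=S\setminus\{0\}$, and $\ell\leq_S\ell'$ if $\ell'-\ell\in S$. Here $\ell,\ell'$ are arbitrary integers. For $t\geq1$ we consider the numerical semigroup $S/t=\{\ell\in\N: t\ell\in S\}$. The symbol $\log$ denotes the natural logarithm.

The power series supported on a submonoid of $\N$ form a ring. If such a series has constant term $1$, then its inverse and its logarithm belong to this ring too.

\subsubsection{The exponents}
There are unique integers $\epsilon_n$ such that
\begin{equation}\label{eq:exp}
H_S(x)=\prod_{n\geq1}(1-x^n)^{-\epsilon_n}.
\end{equation}
They are determined, even among real numbers, by
\begin{equation}\label{eq:log}
n\cdot[x^n]\log H_S=\sum_{k\mid n}k\,\epsilon_k.
\end{equation}
For $n\geq2$ they are the negatives of the cyclotomic exponents of \cite{CGM}. The next facts can be found in \cite{CGM,CGHM}.

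\begin{lemma}\label{lem:exp}
(a) $\epsilon_n=0$ if $n\notin S$, and $\epsilon_n=1$ if $n$ is a minimal generator.

(b) $S$ is cyclotomic if and only if only finitely many $\epsilon_n$ are nonzero. In this case $\sum_n\epsilon_n=1$.
\end{lemma}

\begin{proof}
(a) The coefficient of $x^n$ in $\log H_S$ is $0$ for a gap and $1$ for a minimal generator. In both cases all the proper divisors of $n$ are gaps. Now use (\ref{eq:log}) inductively.

(b) Every cyclotomic polynomial is, up to sign, a finite product of integral powers of the binomials $1-x^n$. Conversely, all the zeros of such a product are roots of unity. Finally, $\sum_n\epsilon_n$ is the order of the pole of $H_S$ at $1$.
\end{proof}

\subsubsection{The Ap\'ery functions}
For $n\in S^*$ we define $w_n:\Z\to S$ by
$$w_n(\ell)=\min\{s\in S\,:\,s\equiv\ell\ (\mathrm{mod}\ n)\}.$$
This function is $n$-periodic and subadditive, and its image is the Ap\'ery set of $S$ with respect to $n$.

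\subsection{Regular pairs and their duality}
Consider positive integers $(a_i)_{i\in\A}$ and $(b_j)_{j\in\B}$, where $\A,\B$ are finite sets with $|\A|=|\B|+1$. We say that $(a;b)$ is a {\em regular pair} if
\begin{equation}\label{eq:reg}
\#\{i: k\mid a_i\}\ \leq\ \#\{j: k\mid b_j\}\qquad\mbox{for every }k\geq2.
\end{equation}
The terminology is taken from Pizzato, Sano and Tasin \cite{PST}, who relate such pairs to the Frobenius problem. The {\em amplitude} and the series of the pair are
$$\delta=\sum_jb_j-\sum_ia_i,\qquad G_{a,b}(x)=\frac{\prod_j(1-x^{b_j})}{\prod_i(1-x^{a_i})}=\sum_{\ell}g(\ell)x^\ell,$$
with $g(\ell)=0$ for $\ell<0$. Condition (\ref{eq:reg}) says exactly that the only pole of $G_{a,b}$ in $\C$ is the simple pole at $1$. We say that the pair {\em lies in} $S$ if all its entries belong to $S$. In that case $G_{a,b}$ is supported on $S$.

The following identity is a form of the reciprocity of Gorenstein Hilbert series \cite{St78}. For the semigroups of Seifert homology spheres, L\'aszl\'o and N\'emethi \cite[\S 4]{LN} use an identity of this kind to prove symmetry. We apply it to series which are not known in advance to be Hilbert series.

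\begin{lemma}\label{lem:dual}
For a regular pair one has
$$g(\ell)+g(\delta-\ell)=\prod_jb_j\Big/\prod_ia_i\qquad\mbox{for every }\ell\in\Z.$$
In particular, if the pair lies in $S$, then $f_S\leq\delta$.
\end{lemma}

\begin{proof}
The polynomial $Q=(1-x)G_{a,b}=\sum_kq_kx^k$ has degree $\delta+1$, and $Q(1)=\prod_jb_j/\prod_ia_i$. From $G_{a,b}(1/x)=-x^{-\delta}G_{a,b}(x)$ we get $q_k=q_{\delta+1-k}$. Hence $g(\ell)=\sum_{k\leq\ell}q_k$ and $g(\delta-\ell)=\sum_{k>\ell}q_k$, which proves the identity. For $\ell>\delta$ it gives $g(\ell)\neq0$, so $\ell\in S$.
\end{proof}

\section{The intrinsic characterization}

\subsection{}
First we translate the linear relations among the Ap\'ery functions into product formulae.

\begin{prop}\label{prop:rel}
Let $(c_n)_{n\in S^*}$ be real numbers, almost all zero, and set $c=\sum_nc_n$. Then $\sum_nc_nw_n=0$ if and only if $c_n=c\,\epsilon_n$ for every $n\in S^*$.
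\end{prop}

\begin{proof}
Fix $n\in S^*$. The number of integers $k\geq1$ with $\ell-kn\in S$ is $(\ell-w_n(\ell))/n$ if $\ell\in S$, and it is zero otherwise. Therefore
$$H_S(x)\cdot\frac{nx^n}{1-x^n}=\sum_{\ell\in S}\big(\ell-w_n(\ell)\big)x^\ell.$$
On the other hand, the logarithmic derivative of (\ref{eq:exp}), together with Lemma \ref{lem:exp}(a), gives
$$\sum_{\ell\in S}\ell x^\ell=H_S(x)\sum_{n\in S^*}\epsilon_n\frac{nx^n}{1-x^n}.$$
Combining these two identities we obtain
\begin{equation}\label{eq:key}
\sum_{\ell\in S}\Big(\sum_nc_nw_n(\ell)\Big)x^\ell=H_S(x)\sum_{n\in S^*}(c\,\epsilon_n-c_n)\frac{nx^n}{1-x^n}.
\end{equation}
The function $\sum_nc_nw_n$ is periodic, and $S$ contains all large integers. Hence the left hand side vanishes if and only if this function is zero. Looking at the term of lowest degree, we see that the right hand side vanishes if and only if $c\,\epsilon_n=c_n$ for all $n$.
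\end{proof}

\begin{thm}\label{thm:char}
For a numerical semigroup $S$ the following are equivalent.
\begin{itemize}
\item[(a)] $S$ is cyclotomic.
\item[(b)] The Ap\'ery functions $w_n$, $n\in S^*$, are linearly dependent over $\mathbb{R}$.
\item[(c)] There is a regular pair lying in $S$ whose amplitude does not belong to $S$.
\end{itemize}
If they hold, then the linear relations among the $w_n$ form a one-dimensional space. Moreover, every pair as in (c) satisfies
$$G_{a,b}=H_S,\qquad \delta=f_S,\qquad \sum_iw_{a_i}=\sum_jw_{b_j}.$$
\end{thm}

\begin{proof}
(a)$\Rightarrow$(b) By Lemma \ref{lem:exp} we can take $c_n=\epsilon_n$ and $c=1$ in Proposition \ref{prop:rel}.

(b)$\Rightarrow$(a) By Proposition \ref{prop:rel}, a nontrivial relation has $c\neq0$ and $\epsilon_n=c_n/c$. Hence almost all the $\epsilon_n$ vanish. This also shows that the relation is unique up to a scalar.

(a)$\Rightarrow$(c) List $n$ among the $a_i$ with multiplicity $\epsilon_n$ if $\epsilon_n>0$, and among the $b_j$ with multiplicity $-\epsilon_n$ if $\epsilon_n<0$. By Lemma \ref{lem:exp} the entries lie in $S$, $|\A|=|\B|+1$ and $G_{a,b}=H_S$. The pair is regular since $(1-x)H_S$ is a polynomial. Comparing degrees gives $\delta=f_S\notin S$.

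(c)$\Rightarrow$(a) Let $\ell\in S$. Since $\delta\notin S$, we have $\delta-\ell\notin S$, so $g(\delta-\ell)=0$. By Lemma \ref{lem:dual} the function $g$ is therefore constant on $S$, and $g(0)=1$. As $g$ vanishes outside $S$, we get $G_{a,b}=H_S$. Thus $S$ is cyclotomic and $\delta=f_S$. The last identity follows from Proposition \ref{prop:rel}.
\end{proof}

\begin{remark}
Condition (b) is a finite test. Assume that $S\neq\N$ is cyclotomic and $\epsilon_n\neq0$. Let $n'$ be the largest multiple of $n$ with $\epsilon_{n'}\neq0$. Then $H_S$ has nonzero order at the primitive $n'$-th roots of unity, so $\Phi_{n'}$ divides $P_S$. Hence the relation involves only those $n$ whose Euler function satisfies $\varphi(n)\leq f_S+1$.
\end{remark}

\begin{example}
(1) For $S=\langle4,6,9\rangle$ the relation is $w_4+w_6+w_9=w_{12}+w_{18}$. At $\ell=1$ it reads $9+13+10=13+19$.

(2) Let $a_1,\ldots,a_d$ generate $S$, and let $L$ be their least common multiple. Then the pair $(a_1,\ldots,a_d;L,\ldots,L)$ is regular. Lemma \ref{lem:dual} gives the bound $f_S\leq(d-1)L-\sum_ia_i$ of Raczunas and Chrz\k{a}stowski-Wachtel \cite{RChW}, whose extremal cases are the strongly flat semigroups. By Theorem \ref{thm:char}, the cyclotomic semigroups are exactly the extremal cases of the bounds $f_S\leq\delta$ given by all regular pairs.
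\end{example}

\section{The size of cyclotomic semigroups}

\subsection{The embedding dimension}
The difference of two distinct minimal generators never belongs to $S$. Hence the corresponding coefficients of the logarithm vanish, and we can exploit this with a nonnegative kernel in the manner of Fej\'er and Carath\'eodory. A related orthogonality, among the degrees of the syzygies in the case $e=4$, is used in \cite{Ni}. The next statement holds for every numerical semigroup.

\begin{thm}\label{thm:zero}
Let $m,n_1,\ldots,n_{e-1}$ be the minimal generators of $S$, and let $0<r\leq1$. If $P_S$ has no zero in the disc $|x|<r$, then
$$\sum_{i=1}^{e-1}r^{2n_i}\leq4\log^2m.$$
\end{thm}

\begin{proof}
We may assume $e\geq2$. By continuity we may also assume that $r<1$ and that $P_S$ has no zero in $|x|\leq r$. Consider
$$A(x)=(1-x^m)H_S(x)=\sum_{\ell=0}^{m-1}x^{w_m(\ell)}.$$
On $|x|\leq r$ this polynomial has no zero and satisfies $|A|\leq m$. Write $\log A=\sum_{n\geq1}\lambda_nx^n$. The coefficients $\lambda_n$ are real, and they vanish for $n\notin S$. Each $n_i$ occurs in $A$ and is not a sum of two elements of $S^*$, so $\lambda_{n_i}=1$. Moreover $\lambda_{|n_i-n_j|}=0$ for $i\neq j$.

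Let $\rho>0$ be given by $\rho^2=\sum_ir^{2n_i}$, and set $h(x)=\rho+\sum_ix^{n_i}$. For $x=r\exp(\sqrt{-1}\,\theta)$ we have
\begin{align*}
\log|A(x)|&=\sum_{n\geq1}\lambda_nr^n\cos n\theta,\\
|h(x)|^2&=2\rho^2+2\rho\sum_ir^{n_i}\cos n_i\theta+2\sum_{i<j}r^{n_i+n_j}\cos(n_i-n_j)\theta.
\end{align*}
So the mean value of $|h|^2$ on this circle is $2\rho^2$, and that of $|h|^2\log|A|$ is $\rho\sum_ir^{2n_i}=\rho^3$. Since $\log|A|\leq\log m$, we conclude that $\rho^3\leq2\rho^2\log m$.
\end{proof}

Taking $r=1$ we obtain the following.

\begin{cor}\label{cor:edim}
Every cyclotomic numerical semigroup satisfies $e\leq1+4\log^2m$.
\end{cor}

For comparison, given $e\geq2$, a complete intersection with invariants $(e,m)$ exists if and only if $m\geq2^{e-1}$, see \cite[\S 7]{MS} and \cite{LZ}. Symmetric semigroups exist for all $2\leq e\leq m-1$ \cite{Ro}. Thus, for all but $O(\log^2m)$ of these values of $e$, none of the symmetric semigroups is cyclotomic.

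\subsection{The number of cyclotomic semigroups}
Let $C(X)$ be the number of cyclotomic semigroups with $f_S\leq X$. The enumeration of all products of cyclotomic polynomials of given degree by Boyd and Montgomery \cite{BM} gives $\log C(X)=O(\sqrt X)$. The true growth is much slower.

\begin{cor}\label{cor:count}
There are constants $c_1,c_2>0$ such that, for all large $X$,
$$c_1\log^2X\leq\log C(X)\leq c_2\log^3X.$$
\end{cor}

\begin{proof}
If $f_S\leq X$, then $m\leq X+1$ and all minimal generators are at most $2X+1$. By Corollary \ref{cor:edim} there are at most $1+4\log^2(X+1)$ of them. This gives the upper bound.

For the lower bound we use the standard gluing construction. Set $S_0=\N$ and $S_j=2S_{j-1}+u_j\N$, where $u_j$ is any odd integer with $4^j<u_j<2\cdot4^j$. Assume inductively that $f_{S_{j-1}}<4^j$. Then $u_j\in S_{j-1}$, so $S_j$ is the disjoint union of $2S_{j-1}$ and $u_j+2S_{j-1}$. Hence
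$$f_{S_j}=2f_{S_{j-1}}+u_j<4^{j+1},\qquad H_{S_j}(x)=(1+x^{u_j})H_{S_{j-1}}(x^2).$$
In particular, every $S_j$ is cyclotomic. One recovers $u_j$ as the least odd element of $S_j$, and $S_{j-1}$ as $S_j/2$. There are $2^{2j-1}$ choices for $u_j$, therefore $C(4^{k+1})\geq2^{k^2}$.
\end{proof}

\section{Cyclotomic semigroups of small deficiency}

\subsection{The deficiency}
Let $S$ be cyclotomic. We define its {\em deficiency} by
$$\sigma(S)=\max_M\sum_{n\in M\setminus\{0\}}\epsilon_n,$$
where $M$ runs over the submonoids of $\N$. The choice $M=\N$ shows that $\sigma(S)\geq1$.

\begin{thm}\label{thm:def}
A cyclotomic numerical semigroup with $\sigma(S)\leq2$ is a complete intersection.
\end{thm}

Before the proof we give a consequence for weighted homogeneous complete intersection surface singularities.

\begin{cor}\label{cor:surf}
Let $B$ be a positively graded complete intersection $\C$-algebra of dimension two, with Hilbert series $H_B$. If $H_S=(1-x^d)H_B$ for some $d\geq1$, then $S$ is a complete intersection.
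\end{cor}

Note that $B$ is not assumed to contain a nonzerodivisor of degree $d$.

\begin{proof}
By Lemma \ref{lem:exp}(b) the semigroup $S$ is cyclotomic. Write $B$ as the quotient of a graded polynomial ring by a homogeneous regular sequence, and fix a submonoid $M$. Suppose that $p$ variables and $q$ equations have their degrees in $M$. If we set the other variables to zero, the other equations vanish identically. Hence $p-q\leq\dim B=2$ by Krull's theorem. Since the sum of the $\epsilon_n$ over $M$ is at most $p-q$, we get $\sigma(S)\leq2$.
\end{proof}

The same argument, applied to $\C[S]$, shows that a complete intersection has deficiency one. So Theorem \ref{thm:def} implies that the deficiency is never equal to two.

\subsection{Critical subsets}
We fix a cyclotomic semigroup $S$ and a regular pair $(a;b)$ lying in $S$ with $G_{a,b}=H_S$. For $I\subset\A$ let $S_I$ be the monoid generated by $\{a_i\}_{i\in I}$, and set
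$$\B(I)=\{j\in\B: b_j\in S_I\},\qquad \sigma(I)=|I|-|\B(I)|,\qquad \gamma(I)=\sum_{j\in\B(I)}b_j-\sum_{i\in I}a_i.$$
The choice $M=S_I$ shows that $\sigma(I)\leq\sigma(S)$. By Lemma \ref{lem:exp}(a) all the minimal generators occur among the $a_i$. Hence $S_\A=S$, $\sigma(\A)=1$ and $\gamma(\A)=f_S$.

Inequalities of the form $|\B(I)|\geq|I|$ are the classical criterion for the existence of regular sequences of given degrees, see \cite{IF,PST,GLY}. The integers $\sigma(I)$ measure their failure.

For $r\geq1$ we call $I$ {\em $r$-critical} if $\sigma(I)=r$ and $\sigma(J)<r$ for every $J\subsetneq I$. Deleting one element lowers $\sigma$ by at most one. Therefore any $I$ with $\sigma(I)\geq r$ contains an $r$-critical subset, namely any minimal subset with $\sigma\geq r$.

\begin{lemma}\label{lem:hall}
Let $I\subset I'\subset\A$, and assume that $\sigma(J)\leq\sigma(I)$ whenever $I\subset J\subset I'$. Then there is an injection $\phi:I'\setminus I\to\B(I')\setminus\B(I)$ with $a_i\leq_Sb_{\phi(i)}$ for every $i$. In particular, $\gamma(I)\leq_S\gamma(I')$.
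\end{lemma}

\begin{proof}
Let $U\subset I'\setminus I$. By assumption $\B(I\cup U)\setminus\B(I)$ has at least $|U|$ elements. For each of them $b_j\in S_{I\cup U}\setminus S_I$, so $a_i\leq_Sb_j$ for some $i\in U$. Hall's marriage theorem now provides $\phi$. Finally, $\gamma(I')-\gamma(I)$ is the sum of the differences $b_{\phi(i)}-a_i$ and of the unmatched $b_j$, hence it belongs to $S$.
\end{proof}

\begin{lemma}\label{lem:ray}
If $I$ is $1$-critical and $\gamma(I)\notin S$, then $I=\A$ and $S$ is a complete intersection.
\end{lemma}

\begin{proof}
Set $t=\gcd\{a_i\}_{i\in I}$, and consider the pair formed by $a_i/t$ ($i\in I$) and $b_j/t$ ($j\in\B(I)$). It is regular. Indeed, for $k\geq2$ the set $J=\{i\in I: kt\mid a_i\}$ is a proper subset of $I$. Hence $|\B(J)|\geq|J|$, and $kt$ divides $b_j$ for every $j\in\B(J)\subset\B(I)$.

This pair lies in $S/t$, and its amplitude $\gamma(I)/t$ does not. By Theorem \ref{thm:char} its series is $H_{S/t}$. But this series is supported on the monoid generated by the $a_i/t$. Thus $S\cap t\Z=S_I$, and so exactly $|\B(I)|=|I|-1$ of the $b_j$ are divisible by $t$. Since at least $|I|$ of the $a_i$ are divisible by $t$, (\ref{eq:reg}) forces $t=1$. Therefore $S_I=S$ and $\B(I)=\B$. Then $|I|=|\B|+1$, that is, $I=\A$.

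Now grade $\C[z_i: i\in\A]$ by $\deg z_i=a_i$, and choose general homogeneous polynomials $F_j$ of degrees $b_j$. Let $V$ be their common zero set. For $\emptyset\neq J\subset\A$, let $T_J$ be the torus of the points whose nonzero coordinates are exactly those indexed by $J$. If $j\in\B(J)$, then some monomial of degree $b_j$ vanishes nowhere on $T_J$. Cutting successively with these $F_j$, we see that $V\cap T_J$ is empty or has dimension at most $\sigma(J)$.

The set $V\cap T_J$ is a union of one-dimensional $\C^*$-orbits. As $\A$ is $1$-critical, it is empty for $J\neq\A$, and $\dim V\leq1$. By Krull's theorem $\dim V=1$. Thus the $F_j$ form a regular sequence, and $V$ contains a point $p\in T_\A$. The substitution $z_i\mapsto p_ix^{a_i}$ defines a graded surjection
$$\C[z_i: i\in\A]/(F_j: j\in\B)\longrightarrow\C[S].$$
Both sides have Hilbert series $G_{a,b}=H_S$, so it is an isomorphism.
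\end{proof}

\subsection{The proof of Theorem \ref{thm:def}}
By assumption $\sigma(J)\leq2$ for all $J\subset\A$.

Suppose first that $\sigma(J)\leq1$ for all $J$, and take a $1$-critical $I$. Lemma \ref{lem:hall} gives $\gamma(I)\leq_S\gamma(\A)=f_S$, hence $\gamma(I)\notin S$. Then Lemma \ref{lem:ray} finishes the proof.

Otherwise there is a $2$-critical set $I$. We will derive a contradiction.

\subsubsection{An element which lies above no $a_i$, $i\in I$}
Fix $i\in I$. Then $\sigma(I\setminus\{i\})=1$, so $I\setminus\{i\}$ contains a $1$-critical set $J$. As $J\neq\A$, Lemma \ref{lem:ray} shows that $\gamma(J)\in S$. All the subsets of $I\setminus\{i\}$ have $\sigma\leq1$, so by Lemma \ref{lem:hall}
$$\gamma(J)\leq_S\gamma(I\setminus\{i\})\leq_S\gamma(I)+a_i.$$
Thus $\gamma(I)+a_i\in S$. Since $f_S\notin S$, we obtain
\begin{equation}\label{eq:stuck}
a_i\not\leq_Sf_S-\gamma(I)\qquad\mbox{for every }i\in I.
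\end{equation}

\subsubsection{A maximal set}
Lemma \ref{lem:hall}, applied to $I\subset\A$, gives an injection $\phi:\A\setminus I\to\B\setminus\B(I)$. The target has $|\A\setminus I|+1$ elements, so exactly one of them, say $j_0$, is unmatched. For $U\subset\A\setminus I$ put
$$\B_U=\phi(U)\cup\{j_0\},\qquad \delta_U=b_{j_0}+\sum_{i\in U}(b_{\phi(i)}-a_i).$$
Then $\delta_U$ increases with $U$ in the order $\leq_S$, and $\delta_{\A\setminus I}=f_S-\gamma(I)$. Choose $U$ maximal with the property
\begin{equation}\label{eq:P}
b_j\leq_S\delta_U\qquad\mbox{for every }j\in\B_U.
\end{equation}
This is possible, since the empty set has this property. Set $W=\A\setminus U$. We claim that
\begin{equation}\label{eq:pure}
a_i\not\leq_S\delta_U\qquad\mbox{for every }i\in W.
\end{equation}
For $i\in I$ this follows from (\ref{eq:stuck}). If $i\in W\setminus I$ and $a_i\leq_S\delta_U$, then
$$\delta_{U\cup\{i\}}=(\delta_U-a_i)+b_{\phi(i)}\geq_Sb_{\phi(i)}.$$
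So $U\cup\{i\}$ would also satisfy (\ref{eq:P}), contrary to the maximality of $U$.

\subsubsection{A polynomial}
We show that
$$Q(x)=\frac{\prod_{j\in\B_U}(1-x^{b_j})}{\prod_{i\in U}(1-x^{a_i})}$$
is a polynomial. Let $J\subset U$. From $\sigma(W\cup J)\leq2$ we get $|\B(W\cup J)|\geq|W|+|J|-2$. On the other hand, $|\B\setminus\B_U|=|W|-2$. Hence at least $|J|$ indices $j\in\B_U$ belong to $\B(W\cup J)$. By (\ref{eq:P}) and (\ref{eq:pure}), no expression of such a $b_j$ involves an $a_i$ with $i\in W$. Therefore these $b_j$ belong to $S_J$.

Apply this to $J=\{i\in U: k\mid a_i\}$, for any $k\geq1$. It follows that at least $|J|$ of the $b_j$, $j\in\B_U$, are divisible by $k$. So $Q$ has no pole at the primitive $k$-th roots of unity, and it is indeed a polynomial. Its degree is $\delta_U$. Since $|\B_U|=|U|+1$, its leading coefficient is $-1$.

\subsubsection{The contradiction}
From $G_{a,b}=H_S$ we also have
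$$Q(x)=R(x)\prod_{i\in W}(1-x^{a_i}),\qquad\mbox{where}\quad R(x)=H_S(x)\prod_{j\in\B\setminus\B_U}(1-x^{b_j})^{-1}.$$
The series $R$ is supported on $S$ and has nonnegative coefficients. The difference $Q-R$ is supported on $\bigcup_{i\in W}(a_i+S)$, and by (\ref{eq:pure}) this set does not contain $\delta_U$. Hence the coefficient of $x^{\delta_U}$ in $Q$ is nonnegative. This contradicts the value $-1$ found above. \qed

\section{Problem: the deficiency in general}

\subsection{}
By Theorem \ref{thm:def}, the conjecture of \cite{CGM} is equivalent to an affirmative answer to the following.

\begin{question}
Does every cyclotomic numerical semigroup satisfy $\sigma(S)\leq2$?
\end{question}

Our argument does not reach larger deficiencies. There one would have to remove several $a_i$ successively, and after the first removal the analogue of $Q$ need not be a polynomial. The next two examples show what a proof cannot rely on alone.

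\begin{example}
Regularity does not bound the integers $\sigma(I)$. Let $N$ be a product of an even number $k\geq2$ of distinct primes. Then $\Phi_N(x)/(1-x)=G_{a,b}$, where the $a_i$ (resp.\ the $b_j$) are the divisors $>1$ of $N$ with an odd (resp.\ even) number of prime factors. Let $I$ index the numbers $N/p$, with $p$ prime. Suppose that $N/s\in S_I$ and that $p$ is a prime factor of $s$. Reduction modulo $p$ shows that any expression of $N/s$ uses $N/p$, and so $s=p$. Hence $N$ is the only $b_j$ in $S_I$, and $\sigma(I)=k-1$.
\end{example}

\begin{example}
The Artinian analogue of the conjecture is false. In $T=\langle3,4,5\rangle$, the set $D=\{s\in T: s\leq_T15\}$ is symmetric and closed under taking summands, just like the Ap\'ery set of a symmetric semigroup. One has
$$\sum_{s\in D}x^s=(1+x^3+x^6)(1+x^4)(1+x^5).$$
Nevertheless, the algebra $\C[T]/(x^s: s\notin D)$ has three generators and five minimal relations, of degrees $8,9,10,13,14$. So it is not a complete intersection.
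\end{example}

In view of Corollary \ref{cor:edim}, the following weaker form of the conjecture might be more accessible.

\begin{question}
Does every cyclotomic numerical semigroup satisfy $m\geq2^{e-1}$, or at least $e=O(\log m)$?
\end{question}

\begin{thebibliography}{CGHM}

\bibitem[BHM]{BHM} A. Borz\`i, A. Herrera-Poyatos and P. Moree, Cyclotomic numerical semigroup polynomials with at most two irreducible factors, {\em Semigroup Forum} {\bf 103} (2021), 812--828.

\bibitem[BM]{BM} D. W. Boyd and H. L. Montgomery, Cyclotomic partitions, in {\em Number Theory (Banff, 1988)}, de Gruyter, Berlin, 1990, 7--25.

\bibitem[CGHM]{CGHM} A. Ciolan, P. A. Garc\'ia-S\'anchez, A. Herrera-Poyatos and P. Moree, Cyclotomic exponent sequences of numerical semigroups, {\em Discrete Math.} {\bf 345} (2022), 112820.

\bibitem[CGM]{CGM} E.-A. Ciolan, P. A. Garc\'ia-S\'anchez and P. Moree, Cyclotomic numerical semigroups, {\em SIAM J. Discrete Math.} {\bf 30} (2016), 650--668.

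\bibitem[GLY]{GLY} M. Gatzweiler, F. Levic\'an-Santib\'a\~nez and A. Yoshida, Cyclotomic generating functions, empty weighted complete intersections and positivity, arXiv:2603.22226.

\bibitem[He]{He} J. Herzog, Generators and relations of abelian semigroups and semigroup rings, {\em Manuscripta Math.} {\bf 3} (1970), 175--193.

\bibitem[IF]{IF} A. R. Iano-Fletcher, Working with weighted complete intersections, in {\em Explicit birational geometry of 3-folds}, Cambridge Univ. Press, 2000, 101--173.

\bibitem[LN]{LN} T. L\'aszl\'o and A. N\'emethi, On the geometry of strongly flat semigroups and their generalizations, arXiv preprint, 2018.

\bibitem[LZ]{LZ} M. Li and Y. Zhang, A complete characterization of realizable (embedding dimension, multiplicity) pairs for complete intersection numerical semigroups, arXiv:2608.21556.

\bibitem[MS]{MS} A. Moscariello and A. Sammartano, Open problems on relations of numerical semigroups, arXiv:2406.00790.

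\bibitem[Ni]{Ni} N. Niederdrenk, Cyclotomic numerical semigroups of embedding dimension four are complete intersections, arXiv:2612.07434.

\bibitem[PST]{PST} M. Pizzato, T. Sano and L. Tasin, Effective nonvanishing for Fano weighted complete intersections, {\em Algebra Number Theory} {\bf 11} (2017), 2369--2395.

\bibitem[RC]{RChW} M. Raczunas and P. Chrz\k{a}stowski-Wachtel, A Diophantine problem of Frobenius in terms of the least common multiple, {\em Discrete Math.} {\bf 150} (1996), 347--357.

\bibitem[Ro]{Ro} J. C. Rosales, Symmetric numerical semigroups with arbitrary multiplicity and embedding dimension, {\em Proc. Amer. Math. Soc.} {\bf 129} (2001), 2197--2203.

\bibitem[SS]{SS} M. Sawhney and D. Stoner, On symmetric but not cyclotomic numerical semigroups, {\em SIAM J. Discrete Math.} {\bf 32} (2018), 1296--1304.

\bibitem[St1]{St78} R. P. Stanley, Hilbert functions of graded algebras, {\em Adv. Math.} {\bf 28} (1978), 57--83.

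\bibitem[St2]{St26} R. P. Stanley, Some enumerative applications of cyclotomic polynomials, {\em Enumer. Comb. Appl.} {\bf 6} (2026), S2R4.

\bibitem[X]{X} Y. Xing, Cyclotomic numerical semigroups with four minimal generators, arXiv:2611.41226.

\bibitem[Z]{Z} Z.-L. Zhang, A power-sum obstruction to cyclotomicity in a family of symmetric numerical semigroups, arXiv:2609.29484.

\end{thebibliography}

\end{document}
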